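\documentclass[11pt, reqno, oneside]{amsart}

\usepackage{amssymb, amsfonts, mathtools}
\usepackage[left=3.2cm, right=3.2cm, top=2.8cm, bottom=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\mb}{\mathbb}
\newcommand{\GC}{GC^{\rm top}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\id}{{\rm id}}
\renewcommand{\setminus}{\smallsetminus}

\title{Continuous Chains Modulo Subdivision Vanish Above Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that singular chains modulo subdivision and reparametrization vanish in all degrees at least three. In lower degrees they compute the singular homology of every $T_1$ space. This answers a question of H.~Yu on continuous geometric chains.
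\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A {\bf geometric chain} in a space $Y$ is a formal combination of maps from compact oriented manifolds with corners to $Y$. Such chains allow a compact moduli space to serve as its own fundamental chain, with no triangulation chosen. They were used for this purpose by Harrelson--Voronov--Z\'u\~niga \cite{HVZ}. Homology theories built on them have been developed by Lipyanskiy \cite{Lipyanskiy}, Joyce \cite{Joyce}, Friedman--Medina-Mardones--Sinha \cite{FMS} and Yu \cite{Yu_a, Yu_b}.

To recover ordinary homology one imposes a relation. One possibility is to discard {\bf degenerate} chains, which are in some sense of lower dimension. Another is to allow {\bf subdivision}, so that a chain equals the sum of its pieces. Both work for smooth maps. For subdivision this was proved by Yu \cite[Theorem A]{Yu_b}, with compact polyhedra and smooth manifolds as targets. If only triangulations are allowed, he showed that rational singular homology still injects into the resulting theory in every degree, and that injectivity persists for Lipschitz maps.

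These proofs rely on regular values and on integration, and they do not apply to continuous maps. Yu defined the complex $\GC(Y)$ of continuous geometric chains modulo topological triangulation, together with the kernel $K_{\rm top}(Y)$ of the comparison map from singular chains onto it. The first of his open problems on the continuous case asks whether $K_{\rm top}(Y)$ is acyclic for every space $Y$, or at least for every metrizable absolute neighborhood retract \cite{Yu_b}. In elementary terms, {\it is singular homology unchanged when simplices may be subdivided and reparametrized by homeomorphisms?} In this paper we show that homology survives up to degree two and that nothing survives above it.

\subsection{The main theorem}

We use the following notation (see Section \ref{section2} for details). Let $A_*(Y)$ be the quotient of the integral singular chain complex in which any two triangulations of the same map from a compact oriented manifold are identified. Let $P_n(Y)$ be the abelian group generated by continuous maps from oriented $n$-cells to $Y$, subject to only two relations: a cell may be reparametrized by a homeomorphism, and it may be cut in half. For $n \geq 1$ the group $A_n(Y)$ is a quotient of $P_n(Y)$. A singular $n$-simplex is called {\it thin} if it factors continuously through a compact manifold of dimension $n-1$.

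\begin{thm}[Main Theorem]\label{thm11}
Let $Y$ be a topological space.
\begin{enumerate}

\item {\bf (Vanishing)} For every $n \geq 3$ one has
\[
P_n(Y) = 0 \quad \text{and} \quad A_n(Y) = 0.
\]

\item {\bf (Low Degrees)} The natural map $H_n(Y; {\mb Z}) \to H_n(A_*(Y))$ is an isomorphism for $n \leq 1$ and is surjective for $n = 2$. If $Y$ is a $T_1$ space, then it is also an isomorphism for $n = 2$.

\item {\bf (Thin Cycles)} For every $n \geq 3$, each class in $H_n(Y; {\mb Z})$ is represented by a cycle all of whose simplices are thin.

\item {\bf (Geometric Chains)} The comparison map induces an isomorphism of complexes $A_*(Y) \otimes {\mb Q} \cong \GC_*(Y)$.

\end{enumerate}
\end{thm}

Hence both forms of Yu's question have a negative answer.

\begin{cor}\label{cor12}
Let $Y$ be a $T_1$ space. Then $K_{\rm top}(Y)$ is acyclic if and only if $H_n(Y; {\mb Q}) = 0$ for all $n \geq 3$. In particular, $K_{\rm top}(S^3)$ is not acyclic.
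\end{cor}

The {\bf (Thin Cycles)} property shows that the degeneracy relation also fails for continuous maps. If thin chains with thin boundary are set to zero, as is done for smooth maps in \cite{Yu_a}, then every singular homology class of degree at least three is killed.

The vanishing of $P_n$ can be read as a statement about integration. It requires no continuity or positivity of the integral.

\begin{cor}\label{cor13}
Suppose that an element of a fixed abelian group is assigned to each continuous map from an oriented $n$-cell to ${\mb R}^n$, in a way that respects reparametrization and bisection as in Definition \ref{defn22}. If $n \geq 3$, then the assignment is identically zero. In particular, the signed volume $\int f^*(dx_1 \wedge \cdots \wedge dx_n)$ has no such extension from smooth maps to continuous maps. For $n = 2$ there is such an assignment, with rational values, which is equal to $1$ on the unit square.
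\end{cor}

\subsection{Infinite sums from finitely many cuts}

The heart of the proof is the identity, in $P_2$, between the lower half and the upper half of the boundary of a cube. Their difference is the effect of pushing a surface across the cube. This push is the sum of the pushes across the two halves of the cube, and so on for smaller and smaller boxes. If the pushes across the boxes of all generations could be added, their sum $x$ would satisfy $x = (\text{first push}) + x$. Our relations involve only finitely many terms, so the issue is to give a meaning to $x$. We perform all the pushes on a single continuous disk. Then we show, using two cuts through a Cantor set, that the resulting change is independent of the rest of the disk.

The last step of this argument is the Eilenberg--Mazur swindle (cf.\ \cite{Mazur}). Infinite sums of shrinking pieces were used by Barratt--Milnor \cite{BM} to produce anomalous singular homology in wild spaces, whereas our target is a cube. The closest earlier phenomenon known to us is the theorem of Brazas--Conner--Fabel--Kent \cite{BCFK} that homotopy of paths is generated by backtracking along ${\mb R}$-trees. There the infinite objects are part of the allowed moves, and the collapse occurs one dimension lower. The general question of which identifications among singular chains preserve homology was studied by Rad\'o \cite{Rado} and Fadell \cite{Fadell}, and for permutations of vertices also by Barr \cite{Barr}.

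The disks in our construction are space-filling, and our reparametrizations are only homeomorphisms. We make no claim about the other open problems of \cite{Yu_b}, such as those on smooth or Lipschitz maps.

\subsection{Outline}

In Section \ref{section2} we define the groups $A_n$, $P_n$, $\GC_n$ and compare them. In Sections \ref{section3}--\ref{section5} we prove the vanishing theorem and deduce the statement on thin cycles. In Section \ref{section6} we treat the degrees up to two. In Section \ref{section7} we assemble the proofs of Theorem \ref{thm11} and its corollaries.

\section{Chains Modulo Subdivision}\label{section2}

In this section we set up the three kinds of chains. Unless stated otherwise, a {\it manifold} is a compact topological manifold, possibly with boundary. We write $I = [0,1]$, and $S_*(Y)$ denotes the integral singular chain complex.

\subsection{Singular chains}

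An {\it ordered triangulation} of an oriented $n$-manifold $M$ is a homeomorphism $t: |L| \to M$, where $L$ is a finite simplicial complex with totally ordered vertices. The $n$-simplices of $L$ give singular simplices $\sigma_i: \Delta^n \to M$. Set
\[
\mu_t = \sum_i \varepsilon_i \sigma_i \in S_n(M),
\]
where $\varepsilon_i = 1$ if $\sigma_i$ preserves orientation and $\varepsilon_i = -1$ otherwise. The chain $\mu_t$ represents the fundamental class of $(M, \partial M)$. The boundary $\partial M$ is a subcomplex, and $\partial \mu_t$ is the chain of its induced ordered triangulation.

\begin{defn}\label{defn21}
Let $K_n(Y) \subset S_n(Y)$ be the subgroup generated by the chains $f_*(\mu_t - \mu_{t'})$, where $M$ is an oriented $n$-manifold, $f: M \to Y$ is continuous, and $t, t'$ are ordered triangulations of $M$. These subgroups form a subcomplex. Define
\[
A_*(Y) = S_*(Y)/K_*(Y).
\]
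\end{defn}

\subsection{Cells}

An {\it $n$-cell} is a space homeomorphic to $I^n$. A {\it bisection} of an $n$-cell $B$ is a decomposition $B = B_1 \cup B_2$ such that the triple $(B; B_1, B_2)$ is homeomorphic to
\[
\big( I^n;\ [0, \tfrac12] \times I^{n-1},\ [\tfrac12, 1] \times I^{n-1} \big).
\]
By radial projection, a hyperplane through an interior point of a convex body defines a bisection. Also, if a $2$-cell is the union of two $2$-cells whose intersection is an arc lying in both of their boundaries, then this is a bisection. To see it, identify the arc with $\{\frac12\} \times I$, extend the identification over the two boundary circles, and then extend it radially.

\begin{defn}\label{defn22}
For $n \geq 1$, let $P_n(Y)$ be the abelian group generated by symbols $[B, f]$, where $B$ is an oriented $n$-cell and $f: B \to Y$ is continuous, with the following relations.
\begin{enumerate}

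\item {\bf (Reparametrization)} For a homeomorphism $h: B' \to B$ one has $[B', f \circ h] = \pm [B, f]$, where the sign is positive if and only if $h$ preserves orientation.

\item {\bf (Bisection)} For a bisection $B = B_1 \cup B_2$ one has $[B, f] = [B_1, f] + [B_2, f]$, where $B_1$, $B_2$ carry the induced orientations and $f$ is restricted to them.

\end{enumerate}
\end{defn}

Composition with continuous maps makes $P_n$ a functor.

\begin{lemma}\label{lemma23}
The rule $[B, f] \mapsto f_* \mu_t$, where $t$ is any ordered triangulation of $B$, defines a surjection $P_n(Y) \to A_n(Y)$.
\end{lemma}

\begin{proof}
The class of $f_* \mu_t$ is independent of $t$ by Definition \ref{defn21}. Transporting $t$ by a homeomorphism verifies the first relation. A triangulation in which $B_1$ and $B_2$ are subcomplexes verifies the second. A singular simplex $\sigma$ is the image of $[\Delta^n, \sigma]$.
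\end{proof}

\subsection{Geometric chains}

We recall the complex which is denoted by $GC^{R_{\rm top}}(Y)$ in \cite{Yu_b}. Take the rational span of the isomorphism classes $\langle Q, f \rangle$ of continuous maps $f: Q \to Y$ from compact oriented smooth manifolds with corners. Reversing the orientation changes the sign, disjoint union is addition, and the differential is restriction to the boundary. The {\it comparison map} $p$ sends a singular simplex $\sigma$ to $\langle \Delta^n, \sigma \rangle$. Then $\GC_*(Y)$ is the quotient by the relations
\begin{equation}\label{eqn21}
\langle Q, f \rangle = p(f_* \mu_t),
\end{equation}
where $t$ is any topological triangulation of $Q$ in which each open simplex lies in a single corner stratum. Every $Q$ has such a triangulation (see \cite{Yu_b}), so $p: S_*(Y) \otimes {\mb Q} \to \GC_*(Y)$ is surjective. Therefore the kernel complex $K_{\rm top}(Y)$ is acyclic if and only if $p$ induces an isomorphism on homology.

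\begin{lemma}\label{lemma24}
For $n \leq 2$, the map $p$ induces an isomorphism $A_n(Y) \otimes {\mb Q} \cong \GC_n(Y)$. For all $n \geq 1$, the space $\GC_n(Y)$ is a quotient of $P_n(Y) \otimes {\mb Q}$.
\end{lemma}

\begin{proof}
Suppose that $M$ has a smooth structure without corners. Since $\partial M$ is a subcomplex of every triangulation $t$ of $M$, the relation \eqref{eqn21} applies to all $t$. Hence $p(f_* \mu_t)$ is independent of $t$. This holds for all cells, so the proof of Lemma \ref{lemma23} gives the second assertion.

It also holds for all manifolds of dimension $n \leq 2$. In these degrees $p$ therefore descends to a surjection from $A_n(Y) \otimes {\mb Q}$. The rule $\langle Q, f \rangle \mapsto f_* \mu_t$ respects all the relations of $\GC_n(Y)$ and gives a left inverse.
\end{proof}

\section{The Vanishing Theorem. I. Replacement}\label{section3}

In this section we show that the effect of modifying a map on a suitable compact set does not depend on the values of the map elsewhere. From now on denote
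\[
R = I^3, \qquad \Sigma = [-2, 2]^2.
\]
The plane has its standard orientation and coordinates $(x, y)$. For a continuous map $f: \Sigma \to R$ we abbreviate $[\Sigma, f] \in P_2(R)$ by $[f]$.

\begin{defn}\label{defn31}
A subset $D \subset \Sigma$ is {\it pinched} if
\[
D = \big\{ (x, y) \ |\ x \in Z,\ \rho_-(x) \leq y \leq \rho_+(x) \big\},
\]
where $Z \subset [-1, 1]$ is nonempty and closed, and $\rho_-: [-2, 2] \to [-1, 0]$, $\rho_+: [-2, 2] \to [0, 1]$ are continuous functions which vanish outside $Z$.
\end{defn}

\begin{lemma}\label{lemma32} {\rm (Replacement lemma)}
Let $D$ be pinched, and let $f, f', g, g': \Sigma \to R$ be continuous maps such that
\[
f = g,\ f' = g' \ \text{ on } D; \qquad f = f',\ g = g' \ \text{ on } \Sigma \setminus D.
\]
Then
\begin{equation}\label{eqn31}
[f'] - [f] = [g'] - [g].
\end{equation}
Moreover, if $D$ is a $2$-cell, then both sides are equal to $[D, f'] - [D, f]$.
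\end{lemma}

\begin{proof}
Let $\delta(x) = \min\{ {\rm dist}(x, Z), \frac12 \}$ and define
\[
N_+ = \big\{ (x, y) \in \Sigma \ |\ y \geq \rho_-(x) + \delta(x) \big\}, \qquad
N_- = \big\{ (x, y) \in \Sigma \ |\ y \leq \rho_+(x) - \delta(x) \big\}.
\]
Over $Z$ we have $\delta = 0$. Outside $Z$ we have $\rho_\pm = 0$ and $\delta > 0$. Hence
\[
N_+ \cap N_- = D.
\]
Let $N_\pm'$ be the closure of $\Sigma \setminus N_\pm$. Each decomposition $\Sigma = N_\pm \cup N_\pm'$ is a cut along the graph of a continuous function with values in $[-1, 1]$, so it is a bisection. Two continuous maps $k, k': \Sigma \to R$ which agree outside $D$ agree on $N_+'$ and on $N_-'$. For such maps we obtain
\begin{equation}\label{eqn32}
[N_+, k'] - [N_+, k] = [k'] - [k] = [N_-, k'] - [N_-, k].
\end{equation}

Now define $k$ to be $f$ on $N_+$ and $g$ on $N_-$. This is continuous on $N_+ \cup N_-$, and by the Tietze theorem it extends to a continuous map $k: \Sigma \to R$. Define $k'$ to be $f'$ on $N_+$ and $k$ on $N_+'$. It is continuous because $f' = f = k$ on $N_+ \cap N_+'$, and it agrees with $k$ outside $D$. By construction,
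\[
(k, k') = (f, f') \ \text{ on } N_+, \qquad (k, k') = (g, g') \ \text{ on } N_-.
\]
Applying \eqref{eqn32} to the three pairs $(f, f')$, $(k, k')$, $(g, g')$ proves \eqref{eqn31}.

Suppose that $D$ is a $2$-cell, so that $Z$ is an interval. Then $N_+$ is the union of $D$ and the $2$-cell $N'' = \{ (x,y) \in \Sigma\ |\ y \geq \rho_+(x) + \delta(x) \}$. They meet along the graph of $\rho_+|_Z$, so they form a bisection. Since $N'' \setminus D$ is dense in $N''$, we have $f = f'$ on $N''$. The last assertion now follows from \eqref{eqn32}.
\end{proof}

\section{The Vanishing Theorem. II. The Tree of Boxes}\label{section4}

In this section we prove that the two halves of $\partial R$ define the same element of $P_2(R)$. This is stated as Corollary \ref{cor44}, and the main step is Proposition \ref{prop43}.

Let $V$ be the set of finite words in the letters $0$ and $1$. The empty word is denoted by $o$, and the length of a word $v$ by $|v|$. For $S \subset V$ and $j \in \{0, 1\}$ we write $Sj = \{ vj \ |\ v \in S \}$.

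\subsection{The boxes in the target}

Set $R_o = R$. Given the box $R_v$, let $R_{v0}$ and $R_{v1}$ be its lower and upper halves with respect to the coordinate $x_i$, where $i \equiv |v| + 1 \bmod 3$. The diameter of $R_v$ tends to zero as $|v| \to \infty$.

We view these boxes along the direction $(1,1,1)$. Namely, we use the linear coordinates $(z, s) \in {\mb R}^2 \times {\mb R}$ given by $z = (x_1 - x_3, x_2 - x_3)$ and $s = x_3$. Each $x_i$ is the sum of $s$ and a linear function of $z$. Hence
\[
R_v = \big\{ (z, s) \ |\ \ell_v(z) \leq s \leq u_v(z) \big\},
\]
where $\ell_v$ is a maximum of three affine functions and $u_v$ is a minimum of three affine functions. The projection $H_v = \{ \ell_v \leq u_v \} \subset {\mb R}^2$ of $R_v$ is a convex hexagon. The concave function $u_v - \ell_v$ vanishes on $\partial H_v$ and is positive in the interior. The lower and upper halves of $\partial R_v$ are parametrized by
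\[
a_v, b_v: H_v \to R_v, \qquad a_v(z) = (z, \ell_v(z)), \qquad b_v(z) = (z, u_v(z)).
\]
These two maps agree on $\partial H_v$.

\begin{lemma}\label{lemma41}
On $H_{v0} \subset H_v$ one has $a_v = a_{v0}$. Let $c_v: H_v \to R_v$ be the map which equals $b_{v0}$ on $H_{v0}$ and equals $a_v$ elsewhere. Then $c_v = a_{v1}$ on $H_{v1} \subset H_v$. The map which equals $b_{v1}$ on $H_{v1}$ and equals $c_v$ elsewhere is $b_v$.
\end{lemma}

\begin{proof}
Write the plane that halves $R_v$ as $s = w(z)$. Then
\[
\ell_{v0} = \ell_v, \qquad u_{v0} = \min\{ u_v, w \}, \qquad \ell_{v1} = \max\{ \ell_v, w \}, \qquad u_{v1} = u_v.
\]
So $H_{v0} = H_v \cap \{ \ell_v \leq w \}$ and $H_{v1} = H_v \cap \{ w \leq u_v \}$. It follows that the $s$-coordinate of $c_v$ is $\min\{ u_v, \max\{ \ell_v, w \} \}$. This function equals $\ell_{v1}$ on $H_{v1}$ and equals $u_v$ on $H_v \setminus H_{v1}$.
\end{proof}

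\subsection{The hexagons in the domain}

Let $E_o \subset \Sigma$ be the closed unit disk. If $E_v$ has center $(e, 0)$ and radius $r$, let $E_{v0}$ and $E_{v1}$ be the closed disks of radius $r/4$ centered at $(e - r/2, 0)$ and $(e + r/2, 0)$. Choose an orientation-preserving similarity $\theta_v$ of the plane such that the hexagon
\[
D_v = \theta_v(H_v)
\]
lies within distance $r/8$ of $(e, 0)$ and has a longest chord on the $x$-axis. Then $D_v$, $E_{v0}$, $E_{v1}$ are disjoint subsets of the interior of $E_v$. The intersection
\[
C = \bigcap_{k \geq 0} \bigcup_{|v| = k} E_v
\]
is a Cantor set on the $x$-axis. For $S \subset V$ define
\[
D_S = C \cup \bigcup_{v \in S} D_v.
\]

Each $D_S$ is pinched. Indeed, the endpoints of the chosen chord $J_v$ are the only leftmost and rightmost points of $D_v$. So $D_v$ is the region between the graphs of two continuous functions on $J_v$ which vanish at the endpoints. The intervals $J_v$ are disjoint from each other and from $C$. They accumulate only on $C$, and the heights of the $D_v$ tend to zero. Hence we may take $Z = C \cup \bigcup_{v \in S} J_v$ in Definition \ref{defn31}, and extend these functions by zero.

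A point $\xi \in C$ lies in a unique nested sequence of disks $E_v$. Let $\lambda(\xi)$ be the common point of the corresponding boxes $R_v$. Define
\[
\alpha: D_V \to R, \qquad \alpha|_C = \lambda, \qquad \alpha|_{D_v} = a_v \circ \theta_v^{-1}.
\]
The sets $D_v$ and $D_V \cap E_v$ are open in $D_V$, and $\alpha(D_V \cap E_v) \subset R_v$. Therefore $\alpha$ is continuous.

\begin{defn}\label{defn42}
Let $S \subset V$. A continuous map $f: \Sigma \to R$ is {\it $S$-adapted} if $f = \alpha$ on $D_S$. In this case define $f^S: \Sigma \to R$ to be $b_v \circ \theta_v^{-1}$ on $D_v$ for each $v \in S$, and to be $f$ elsewhere.
\end{defn}

Adapted maps exist by the Tietze theorem. If $S$ is finite, then $f^S$ is continuous because $a_v = b_v$ on $\partial H_v$. The change on $D_v$ is bounded by the diameter of $R_v$. So for a general $S$, the map $f^S$ is a uniform limit of continuous maps, and it is again continuous.

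\subsection{The infinite sums}

For an $S$-adapted map $f$ we set
\[
\Phi(S) = [f^S] - [f] \in P_2(R).
\]

\begin{prop}\label{prop43}
The elements $\Phi(S)$ have the following properties.
\begin{enumerate}

\item {\bf (Independence)} $\Phi(S)$ does not depend on $f$.

\item {\bf (Normalization)} $\Phi(\{o\}) = [H_o, b_o] - [H_o, a_o]$.

\item {\bf (Additivity)} If $S \cap S' = \emptyset$, then $\Phi(S \cup S') = \Phi(S) + \Phi(S')$.

\item {\bf (Refinement)} If the lengths of all words in $S$ have the same parity, then
\[
\Phi(S) = \Phi(S0) + \Phi(S1).
\]

\end{enumerate}
\end{prop}

\begin{proof}
The first property is Lemma \ref{lemma32} for the pinched set $D_S$. The second is the last assertion of that lemma for the hexagon $D_o$. For the third, take an $(S \cup S')$-adapted map $f$. Then $f$ is $S$-adapted, $f^S$ is $S'$-adapted, and $(f^S)^{S'} = f^{S \cup S'}$.

To prove {\bf (Refinement)}, we show that the push across $R_{vj}$ has the same effect when it is performed inside $D_v$ rather than on $D_{vj}$.

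\begin{claim}
Fix $j \in \{0, 1\}$. Let $g: \Sigma \to R$ be continuous, with $g = \lambda$ on $C$ and $g = a_{vj} \circ \theta_v^{-1}$ on $\theta_v(H_{vj})$ for each $v \in S$. Let $g'$ be $b_{vj} \circ \theta_v^{-1}$ on each of the sets $\theta_v(H_{vj})$, $v \in S$, and $g$ elsewhere. Then $g'$ is continuous and $[g'] - [g] = \Phi(Sj)$.
\end{claim}

\begin{proof}[Proof of the claim]
For $v \in S$ consider
\[
U_v = {\rm Int}\, E_v \setminus \big( E_{v(1-j)} \cup E_{vj0} \cup E_{vj1} \big).
\]
This is an open disk with three disjoint closed disks removed. It is connected, contains $D_v$ and $D_{vj}$, and is disjoint from $C$. The sets $U_v$, $v \in S$, are mutually disjoint. Indeed, if neither of $v, v' \in S$ extends the other, then $E_v \cap E_{v'} = \emptyset$. If $v'$ properly extends $v$, then by the parity assumption it has at least two more letters, so $E_{v'}$ lies in one of the three removed disks.

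Both $\theta_{vj}$ and $\theta_v$ embed $H_{vj}$ in $U_v$. They are joined by a smooth path of similarities which embed $H_{vj}$ in $U_v$: shrink the hexagon towards an interior point, move it along a path, rotate it, and expand it. Cutting off the generating vector field of this path and integrating, we obtain a homeomorphism $h_v$, compactly supported in $U_v$, with
\[
h_v \circ \theta_{vj} = \theta_v \quad \text{on } H_{vj}.
\]
Define $h: \Sigma \to \Sigma$ to be $h_v$ on $U_v$ for each $v \in S$, and the identity elsewhere. It is a bijection, and it is continuous since the diameters of the $U_v$ tend to zero. So $h$ is a homeomorphism. It fixes $C$ and $\partial \Sigma$ pointwise, and hence preserves orientation.

By construction $g \circ h$ is $Sj$-adapted and $g' \circ h = (g \circ h)^{Sj}$. Therefore $g'$ is continuous, and $[g'] - [g] = [g' \circ h] - [g \circ h] = \Phi(Sj)$.
\end{proof}

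Now let $f$ be $S$-adapted. By Lemma \ref{lemma41}, the claim applies to $f$ with $j = 0$. It produces a map $f_1$ which equals $c_v \circ \theta_v^{-1}$ on $D_v$ for each $v \in S$. By the same lemma, the claim applies to $f_1$ with $j = 1$ and produces $f^S$. Hence
\[
\Phi(S) = \big( [f_1] - [f] \big) + \big( [f^S] - [f_1] \big) = \Phi(S0) + \Phi(S1). \qedhere
\]
\end{proof}

\begin{cor}\label{cor44}
In $P_2(R)$ one has $[H_o, a_o] = [H_o, b_o]$.
\end{cor}

\begin{proof}
Let $S$ and $T$ be the sets of words of even and of odd length, respectively. Then
\[
T = S0 \sqcup S1, \qquad S = \{o\} \sqcup T0 \sqcup T1.
\]
By {\bf (Refinement)} and {\bf (Additivity)},
\[
\Phi(S) = \Phi(S0) + \Phi(S1) = \Phi(T) = \Phi(T0) + \Phi(T1) = \Phi(S) - \Phi(\{o\}).
\]
So $\Phi(\{o\}) = 0$, and we conclude by {\bf (Normalization)}.
\end{proof}

\begin{rem}
No limit is taken in the group $P_2(R)$. The infinite constructions only produce finitely many continuous maps, cuts and homeomorphisms. Corollary \ref{cor44} follows from finitely many instances of the two defining relations.
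\end{rem}

\section{The Vanishing Theorem. III. Higher Dimensions}\label{section5}

In this section we pass from the identity of Corollary \ref{cor44} to all dimensions $n \geq 3$.

\subsection{Cones and products}

\begin{prop}\label{prop51}
For every space $Y$ and every $n \geq 3$ one has $P_n(Y) = 0$.
\end{prop}

\begin{proof}
Let $e$ be the center of $R$. For an oriented $2$-cell $B$, the cone
\[
\Cone(B) = (B \times I)/(B \times \{1\})
\]
is a $3$-cell, which we give the product orientation. A continuous map $f: B \to R$ extends to
\[
\widehat f: \Cone(B) \to R, \qquad \widehat f(z, \tau) = (1 - \tau) f(z) + \tau e.
\]
A homeomorphism of $2$-cells induces a homeomorphism of their cones with the same sign. The cone on the bisected square is a pyramid cut by a plane, so cones of bisections are bisections. Hence $[B, f] \mapsto [\Cone(B), \widehat f\,]$ defines a homomorphism $P_2(R) \to P_3(R)$.

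The maps $a_o$ and $b_o$ identify $\partial R$ with the double of $H_o$. So $\widehat a_o$ and $\widehat b_o$ are embeddings whose images form a bisection of $R$. One of them preserves orientation and the other reverses it. By Corollary \ref{cor44},
\[
[R, \id] = \pm \Big( [\Cone(H_o), \widehat b_o] - [\Cone(H_o), \widehat a_o] \Big) = 0.
\]

For $n > 3$, the rule $[B, f] \mapsto [B \times I^{n-3}, f \times \id]$ respects both relations and defines a homomorphism $P_3(I^3) \to P_n(I^n)$. Therefore $[I^n, \id] = 0$ in $P_n(I^n)$ for all $n \geq 3$. Every generator of $P_n(Y)$ is the image of this element under a continuous map $I^n \to Y$.
\end{proof}

\subsection{Thin chains}

Let $T_n(Y) \subset S_n(Y)$ be the subgroup generated by the thin simplices.

\begin{prop}\label{prop52}
For $n \geq 3$ one has $S_n(Y) = T_n(Y) + \partial S_{n+1}(Y)$.
\end{prop}

\begin{proof}
Put $X = I^n$. By naturality, it is enough to show that an orientation-preserving homeomorphism $\iota: \Delta^n \to X$ lies in $T_n(X) + \partial S_{n+1}(X)$.

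Let $W \subset S_{n-1}(X)$ be generated by the simplices which factor through the sphere $S^{n-2}$. For an oriented $(n-1)$-cell $B$, the chains of two ordered triangulations differ by an element of $\partial S_n(B) + S_{n-1}(\partial B)$. As in Lemma \ref{lemma23}, we obtain a homomorphism
\begin{equation}\label{eqn51}
P_{n-1}(X) \to S_{n-1}(X) / \big( \partial T_n(X) + W \big), \qquad [B, f] \mapsto f_* \mu_t.
\end{equation}

Write $\partial X = B_- \cup B_+$, where $B_-$ is the union of the facets through $(0, \ldots, 0)$ and $B_+$ is the union of the facets through $(1, \ldots, 1)$. Give these two cells the boundary orientation. The sum of their classes in $P_{n-1}(X)$ is zero, by Corollary \ref{cor44} if $n = 3$ and by Proposition \ref{prop51} if $n > 3$. Choose an ordered triangulation $t$ of $X$ in which $B_\pm$ are subcomplexes. Applying \eqref{eqn51}, we find
\[
\partial \mu_t = \partial \tau + w, \qquad \tau \in T_n(X),\ w \in W.
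\]
In particular $w$ is a cycle, so its linear cone $\widehat w$ with apex at the center of $X$ satisfies $\partial \widehat w = w$. Each simplex of $\widehat w$ factors through the cone on $S^{n-2}$, hence $\widehat w \in T_n(X)$. The cycle $\mu_t - \tau - \widehat w$ bounds in $X$, so $\mu_t \in T_n(X) + \partial S_{n+1}(X)$.

Finally, $\iota - \mu_t$ lies in $S_n(\partial X) + \partial S_{n+1}(X)$, and $S_n(\partial X) \subset T_n(X)$.
\end{proof}

\section{Homology in Low Degrees}\label{section6}

In this section we show that $K_*(Y)$ has no homology in degrees at most two when $Y$ is a $T_1$ space. Notice that $K_0(Y) = 0$ by definition.

\subsection{Degree one}

\begin{lemma}\label{lemma61}
For every space $Y$ one has $K_1(Y) = \partial K_2(Y)$.
\end{lemma}

\begin{proof}
By naturality, it suffices to show that $\mu_t - \mu_{t'} \in \partial K_2(M)$ for two ordered triangulations of an oriented $1$-manifold $M$. Compare both with a third triangulation whose vertices include theirs. Working edge by edge, we are reduced to the case where $M$ is an interval.

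Coning off $t$ and $t'$, with the apex as the last vertex, gives two ordered triangulations $T$ and $T'$ of the $2$-cell $\Cone(M)$. They induce the same singular simplices on the two sides through the apex. With the appropriate orientation, $\partial(\mu_T - \mu_{T'}) = \mu_t - \mu_{t'}$. It remains to push this identity forward by a retraction $\Cone(M) \to M$.
\end{proof}

\subsection{Folding}

In dimension one, a finite system of reparametrizations can always be realized on a finite graph. The counting of gaps in the following proof is modeled on the analysis of finite orbits for systems of partial isometries (cf.\ \cite{GLP}). Here an invariant continuous map takes the place of the metric.

\begin{lemma}\label{lemma62} {\rm (Folding lemma)}
Let $Y$ be a $T_1$ space, $\Lambda$ a compact $1$-manifold, and $f: \Lambda \to Y$ a continuous map. Let $\varphi_i: I_i \to I_i'$ be finitely many homeomorphisms between closed arcs in $\Lambda$ such that $f \circ \varphi_i = f$ on $I_i$. Then there are a finite graph $G$ and continuous maps $q: \Lambda \to G$, $g: G \to Y$ such that $f = g \circ q$, and $q \circ \varphi_i = q$ on $I_i$ for all $i$.
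\end{lemma}

\begin{proof}
{\bf Step 1. Reductions.} We also allow $I_i$ and $I_i'$ to be points. Cut each circle of $\Lambda$ at a point, and record the cut as an identification of the two new endpoints. Split each $\varphi_i$ wherever its domain or range passes through a cut. In this way we may assume that the components of $\Lambda$ are intervals.

The components of the fibres of $f$ are closed intervals or points. Collapsing each of them turns every component of $\Lambda$ into an interval or a point. Two points of $I_i$ are identified exactly when $f$ is constant between them, so $f$ and the $\varphi_i$ descend to the quotient. Hence, allowing $\Lambda$ to have isolated points, we may assume that $f$ is not constant on any nondegenerate interval. As $Y$ is $T_1$, this has the following consequence.
\begin{equation}\label{eqn61}
\parbox{0.8\textwidth}{If $F \subset Y$ is finite, then $f^{-1}(F)$ is closed and contains no nondegenerate interval.}
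\end{equation}

{\bf Step 2. Gaps.} We call the maps $\varphi_i^{\pm 1}$ {\it moves}. A subset of $\Lambda$ is {\it invariant} if each move, where defined, maps it into itself. Let $E$ be the finite set of endpoints of all the $I_i$, $I_i'$ and of all components of $\Lambda$, including the degenerate ones. Let $Z$ be the closure of the smallest invariant set containing $E$. A point in the domain of a move is either an interior point of the domain or is mapped into $E$. Therefore $Z$ is invariant. It is contained in the closed invariant set $f^{-1}(f(E))$, so by \eqref{eqn61} it contains no nondegenerate interval.

The components of $\Lambda \setminus Z$ are open intervals with endpoints in $Z$, which we call {\it gaps}. A gap that meets the domain of a move is contained in it and is mapped onto a gap. The moves thus generate an equivalence relation on gaps. Each class is finite. Indeed, the gaps in a class have the same image under $f$, which contains two distinct points $y, y'$. Infinitely many of these disjoint intervals would accumulate at a point lying in both of the closed sets $f^{-1}(y)$ and $f^{-1}(y')$.

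\begin{claim}
Every class contains a gap with an endpoint in $E$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that this fails for some class, and let $O \subset Z$ be the set of endpoints of its gaps. Then $O$ is finite, nonempty and disjoint from $E$. A move defined at a point of $O$ is defined near that point, hence on the adjacent gaps. So $O$ is invariant.

For each $x \in O$, use \eqref{eqn61} to choose one point on each side of $x$, in the same component of $\Lambda \setminus E$, with values outside $f(O)$. Let $F$ be the finite set of all these values. Let $N$ be the union of those components of $\Lambda \setminus f^{-1}(F)$ which meet $O$. Then $N$ is an open neighborhood of $O$ which is disjoint from $E$.

If a component of $N$ meets the domain of a move, then it lies in that domain. Its image is connected, avoids $f^{-1}(F)$ and meets $O$, so it lies in $N$. Hence $N$ is invariant, and so is the closed set $\Lambda \setminus N$. The latter contains $E$, and therefore contains $Z$. This contradicts $O \subset Z \cap N$.
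\end{proof}

It follows that there are finitely many gaps, and hence that $Z$ is finite.

{\bf Step 3. The graph.} For a gap $L$, the compositions of moves which take $L$ to itself form a group $\Gamma_L$ of homeomorphisms of $\overline L$ preserving $f$. Suppose that $h \in \Gamma_L$ is increasing and is not the identity. Let $(x_-, x_+)$ be a component of the set where $h(x) \neq x$. The iterates of any $x \in (x_-, x_+)$ under $h$ or under $h^{-1}$ converge to $x_-$. Since $f^{-1}(f(x))$ is closed, we get $f(x) = f(x_-)$. So $f$ is constant on an interval, which is excluded. Therefore $\Gamma_L$ is trivial or is generated by a decreasing involution, and $\overline L/\Gamma_L$ is an arc.

Let $q: \Lambda \to G$ be the quotient by the equivalence relation generated by the moves. Then $G$ is obtained from the finite set $q(Z)$ by attaching one arc $\overline L/\Gamma_L$ for each class of gaps. The arc is attached along both ends if $\Gamma_L$ is trivial, and along one end otherwise. So $G$ is a finite graph, and $f$ descends to it.
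\end{proof}

\subsection{Degree two}

\begin{prop}\label{prop63}
If $Y$ is a $T_1$ space, then every cycle in $K_2(Y)$ lies in $\partial S_3(Y)$.
\end{prop}

\begin{proof}
By taking disjoint unions, write the cycle as $k = f_*(\mu_t - \mu_{t'})$ for a single oriented surface $M$ and a continuous map $f: M \to Y$. Both $\partial \mu_t$ and $\partial \mu_{t'}$ represent the fundamental class of $\partial M$. Choose $c \in S_2(\partial M)$ with
\[
\partial c = \partial \mu_t - \partial \mu_{t'}.
\]
The cycle $\mu_t - \mu_{t'} - c$ is zero in $H_2(M, \partial M)$. As $H_2(\partial M) = 0$, it is also zero in $H_2(M)$. So it suffices to show that $f_* c$ is a boundary.

We have $\partial c = \sum_j n_j e_j$, where the $e_j: \Delta^1 \to \partial M$ are embeddings, and
\begin{equation}\label{eqn62}
\sum_j n_j\, f \circ e_j = \partial k = 0.
\end{equation}
Apply Lemma \ref{lemma62} to $\partial M$ and to the homeomorphisms $e_l \circ e_j^{-1}$, for all pairs with $f \circ e_j = f \circ e_l$. We obtain $f|_{\partial M} = g \circ q$, with $q \circ e_j = q \circ e_l$ for each such pair. Then \eqref{eqn62} implies $q_* \partial c = 0$. So $q_* c$ is a $2$-cycle in a finite graph, hence a boundary. Therefore $f_* c = g_* q_* c$ is a boundary.
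\end{proof}

\section{Proof of the Main Theorem}\label{section7}

In this last section we collect the results.

\begin{proof}[Proof of Theorem \ref{thm11}]
The {\bf (Vanishing)} property follows from Proposition \ref{prop51} and Lemma \ref{lemma23}.

Since $K_0(Y) = 0$, Lemma \ref{lemma61} gives $H_0(K_*(Y)) = H_1(K_*(Y)) = 0$. By {\bf (Vanishing)} we have $K_3(Y) = S_3(Y)$, so Proposition \ref{prop63} gives $H_2(K_*(Y)) = 0$ when $Y$ is $T_1$. The {\bf (Low Degrees)} property now follows from the long exact sequence of
\[
0 \to K_*(Y) \to S_*(Y) \to A_*(Y) \to 0.
\]

By Proposition \ref{prop52}, a cycle of degree $n \geq 3$ differs by a boundary from an element of $T_n(Y)$. This proves the {\bf (Thin Cycles)} property.

The {\bf (Geometric Chains)} property holds in degrees at most two by Lemma \ref{lemma24}. In higher degrees both sides are zero, by {\bf (Vanishing)} and the same lemma.
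\end{proof}

\begin{proof}[Proof of Corollary \ref{cor12}]
By Theorem \ref{thm11}, the map $p_*: H_n(Y; {\mb Q}) \to H_n(\GC_*(Y))$ is an isomorphism for $n \leq 2$, and its target is zero for $n \geq 3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor13}]
An assignment as in the statement is a homomorphism defined on $P_n({\mb R}^n)$, and this group is zero for $n \geq 3$.

For $n = 2$, the class of the unit square has infinite order in $P_2({\mb R}^2)$. Otherwise, retracting ${\mb R}^2$ onto $I^2$ and using functoriality, we would find that $P_2(S^2)$ is a torsion group. Then so is $A_2(S^2)$, which contradicts $H_2(A_*(S^2)) \cong {\mb Z}$. Since ${\mb Q}$ is divisible, there is a homomorphism $P_2({\mb R}^2) \to {\mb Q}$ sending this class to $1$.
\end{proof}

\end{document}
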